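\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=0.85in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\rD}{\mathrm D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Exchange of Stability under Random Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When randomly switched vector fields share an equilibrium, a nontrivial invariant measure is born as the Lyapunov exponent $\Lambda$ of the equilibrium becomes positive. We study the stability of this measure. Under irreducibility assumptions, and in any dimension, its top Lyapunov exponent satisfies $\chi=\kappa\Lambda+o(\Lambda)$, where $\kappa$ depends only on the critical system. In contrast to the deterministic theory, $\kappa$ can have either sign. For small switching across a generic Hopf bifurcation in $\R^d$, we prove that weak shear gives $\chi<0$ for all $\Lambda>0$. For strong shear we obtain an asymptotic formula for $\chi$. It is positive from the threshold on and turns negative at an explicit second threshold. The same results are proved for the Duffing--van der Pol oscillator with parametric white noise.
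\end{abstract}

\section{Introduction}

We consider differential equations
\begin{equation}\label{eq:ode}
x'=f(x,p),\qquad x\in\R^d,\qquad f(0,p)=0,
\end{equation}
whose parameter jumps at exponential times between values $p_-<0<p_+$ on opposite sides of a bifurcation of the origin. This defines a piecewise deterministic Markov process (PDMP). Hurth and Kuehn~\cite{HK} classified its invariant probability measures (IPM) when $f$ is a standard normal form. In the supercritical cases, a nontrivial IPM exists exactly when the Lyapunov exponent $\Lambda$ of the origin is positive.

A bifurcation theorem should also say whether the new branch is stable. Here this is decided by the top Lyapunov exponent $\chi$ of the new IPM, which measures whether nearby solutions driven by the same noise converge or separate. Three observations motivate its study.

\begin{enumerate}
\item[(M1)] A deterministic supercritical branch takes over the stability lost by the trivial one~\cite{CR}. The switched normal forms behave in the same way. Since $(\log|x|)'$ has stationary mean zero, one finds $\chi=-\Lambda$ in the transcritical case, $\chi=-2\Lambda$ for the pitchfork, and the exponents $0$ and $-2\Lambda$ for the Hopf normal form.
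\item[(M2)] This does not settle the question for other families. In general, no single change of variables brings both vector fields into normal form. In the Hopf case, the terms that remain decide what happens to the zero exponent.
\item[(M3)] In the scenario for stochastic Hopf bifurcation proposed in~\cite{ASS}, \cite[Chapter~9]{Arnold}, the measure born at the first threshold is stable. The evidence for this is largely numerical.
\end{enumerate}

We first recall what is known. Existence of the new IPM is due to Baxendale~\cite{Bax94} for diffusions and to Bena\"im and Strickler~\cite{BS} for PDMPs. Baxendale also showed that the IPM, divided by $\Lambda$, converges at the threshold to an infinite invariant measure. These results concern a single trajectory. The scenario in (M3) has been verified for models whose angular motion does not depend on the amplitude~\cite{AJK}, while the computations in~\cite{KO} indicate a more complicated picture in general. The closest work to ours is Baxendale's study~\cite{Bax04} of the stochastic Duffing--van der Pol oscillator. He reduced the small-noise problem, at a fixed rescaled distance from the threshold, to an averaged equation. With the help of numerical computations he found that the sign of $\chi$ depends on the shear. To our knowledge, positivity of $\chi$ has not been proved for this model.

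Shear-induced chaos is established for periodically kicked oscillators~\cite{WY}, for a linear model of a noisy limit cycle~\cite{ELR}, and for the Hopf normal form with \emph{additive} noise~\cite{CE,Bax24}; see also~\cite{LinY,DELR} and the recent work~\cite{LZ} on SRB measures. In the last two settings there is no trivial solution from which a measure bifurcates. The specific difficulty of our problem is that, for small $\Lambda$, a solution spends all but a fraction $O(\Lambda)$ of its time near the origin. Every error term must therefore be small compared with $\Lambda$, however small $\Lambda$ is.\medskip

Our first result, Theorem~\ref{thm:kappa}, is the general law
\[
\chi=\kappa\Lambda+o(\Lambda),
\]
with a formula for the \emph{exchange coefficient} $\kappa$. Our main result, Theorem~\ref{thm:hopf}, treats small switching across a Hopf bifurcation in $\R^d$, uniformly in $\Lambda>0$. Weak shear gives exchange of stability. Strong shear gives $\chi>0$ immediately beyond the threshold, so that in the plane a stable equilibrium bifurcates directly into a random strange attractor. Stability returns at a second threshold, which we locate asymptotically. This occurs for an open set of families and for arbitrarily small switching amplitude. Theorem~\ref{thm:dvdp} gives the same conclusions for the white-noise Duffing--van der Pol oscillator. It proves the sign change observed in~\cite{Bax04} and shows that the stability assertion in (M3) is false in general. We do not determine the sign for intermediate shear near the threshold, and we keep the switching rates in a compact set.\medskip

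Section~\ref{sec:back} fixes notation and lists the results we quote. Section~\ref{sec:kappa} constructs $\kappa$, Section~\ref{sec:hopf} deals with the Hopf bifurcation, and Section~\ref{sec:app} contains two applications.

\section{Background}\label{sec:back}

All vector fields are smooth. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Local Bifurcation Theory}\label{ssec:bif}

Let $A(p)=\rD_xf(0,p)$. In the Hopf case we assume that $A(0)$ has simple eigenvalues $\pm i\omega$, $\omega>0$, and that its other eigenvalues have negative real part. Identify the center eigenspace with $\C$ so that $A(0)$ acts on it as multiplication by $i\omega$. The compression of $A'(0)$ to this space, along the stable eigenspace, has the form
\[
z\mapsto az+\tilde a\bar z .
\]
On the center manifold at $p=0$, the Poincar\'e normal form is $z'=i\omega z+c_1|z|^2z+\dots$; see~\cite{Kuz}. We assume
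\begin{equation}\label{eq:generic}
\re a>0,\qquad \re c_1<0,\qquad \tilde a\ne0 .
\end{equation}
The first two conditions define a supercritical Hopf bifurcation. The third is generic. For $d=2$ it says that $A(0)$ and $A'(0)$ do not commute. After scaling $z$ we have $c_1=-1+ib$, and $b$ is called the \emph{shear}. The topological normal form used in~\cite{HK} has $\tilde a=b=0$.

\subsection{Switching Processes and Lyapunov Exponents}\label{ssec:pdmp}

Let $(f_i)_{i\in I}$ be finitely many vector fields vanishing at $0$, and let $X$ be a compact neighborhood of $0$ that is positive invariant for all of them. We may take the fields compactly supported. The PDMP solves $x'=f_{E_t}(x)$, where $E$ is an irreducible Markov chain on $I$. An IPM is \emph{nontrivial} if it is carried by $(X\setminus\{0\})\times I$. We write $\Lambda\ge\Lambda_2$ for the two largest Lyapunov exponents of the linearization at $0$, and $\chi\ge\chi_2$ for those of an ergodic nontrivial IPM.

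A point is \emph{accessible} from a set if each of its neighborhoods can be reached from every point of the set by following the flows forward in time. The \emph{weak bracket condition} holds at $x$ if the $f_i$ and their iterated Lie brackets span $\R^d$ at $x$.

Fix a state $1\in I$. The flow maps between successive entrances of $E$ into this state are i.i.d.\ diffeomorphisms, which we call \emph{cycle maps}. The IPM correspond one-to-one to the stationary laws of the cycle maps. Passing to cycle maps multiplies all exponents by the mean cycle length. We use the following facts.

\begin{enumerate}
\item[(F1)] Let $M_n$ be a product of $n$ i.i.d.\ invertible matrices, with a finite exponential moment for the logarithms of their norms and inverse norms. Suppose that the closed semigroup they generate preserves no finite union of nontrivial proper subspaces and contains a matrix with a simple dominant eigenvalue. Then $\Lambda>\Lambda_2$, and $n^{-1}\E\log|M_nv|\to\Lambda$ uniformly in unit vectors $v$ \cite[Chapter~III]{BL}.
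\item[(F2)] The exponent $\chi$ is the maximum of the mean growth rate of $\log|v|$ over all stationary lifts of the IPM to pairs $(x,[v])$ of a point and a tangent direction \cite[Chapter~III]{Kifer}, \cite[Chapter~6]{Arnold}.
\item[(F3)] Suppose that all nonzero solutions of the linearization at $0$ almost surely grow at the rate $\Lambda>0$. Then a nontrivial IPM exists. This remains true with $X$ replaced by its intersection with a positive invariant closed cone, and solutions restricted to that cone~\cite{BS}.
\item[(F4)] If the weak bracket condition holds at a point, some composition of flows started there is a submersion as a function of the flow times. If the point lies in $X\setminus\{0\}$ and is accessible from this set, there is at most one nontrivial IPM, and it is absolutely continuous~\cite{BH,BLMZ}.
\item[(F5)] Let $\mu$ be an ergodic stationary law of the cycle maps $F_n$, and let $\lim_n(F_{-1}\circ\dots\circ F_{-n})_*\mu$ be its sample measures. If $\chi<0$, these have finite support~\cite{LeJan}. If $\chi>0$ and $\mu$ is absolutely continuous, the entropy is the sum of the positive exponents, and the sample measures have absolutely continuous conditional measures on unstable manifolds~\cite{LY}. We then speak of a \emph{random strange attractor}.
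\end{enumerate}

We also use repeatedly that an integrable increment of a stationary real process has mean zero, even if the process itself is not integrable.

\section{The Exchange Coefficient}\label{sec:kappa}

Let $d\ge2$. In this section the vector fields, in the $C^2$ norm, and the switching rates depend continuously on a parameter $p$ in a metric space. The set $X$ is fixed. Let $\Lambda(p_*)=0$, and assume the following at $p_*$.

\begin{enumerate}
\item[(A1)] The semigroup generated by the matrices $\exp(t\rD f_i(0))$, $t\ge0$, satisfies the two conditions in (F1).
\item[(A2)] For $f_1$, the origin is linearly stable and attracts all of $X$.
\item[(A3)] The weak bracket condition holds at a point of $X\setminus\{0\}$ that is accessible from $X\setminus\{0\}$.
\end{enumerate}

\begin{thm}\label{thm:kappa}
A nontrivial IPM exists for all $p$ near $p_*$ with $\Lambda(p)>0$. There is a number $\kappa$, determined by the system at $p_*$, such that the following holds as $p\to p_*$ with $\Lambda(p)>0$, for any choice of ergodic nontrivial IPM.
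\begin{enumerate}
\item $\chi(p)/\Lambda(p)\to\kappa$.
\item $\limsup\chi_2(p)\le\Lambda_2(p_*)<0$.
\end{enumerate}
\end{thm}

Thus all exponents of the new IPM are negative if $\kappa<0$, and exactly one is positive if $\kappa>0$. The formula for $\kappa$ is \eqref{eq:kappa} below.

We work with the cycle maps and measure exponents per cycle. Let $F$ be a cycle map, $M=\rD F(0)$, and let $F^n$ and $M_n$ denote compositions of $n$ independent copies. Put $x_n=F^n(x)$ and $v_n=\rD F^n(x)v$, and let $P$ be the transition operator. If $T$ is the cycle length, the first two derivatives of $F^{\pm1}$ are bounded by $e^\Xi$ with $\Xi=C(1+T)$. The variable $\Xi$ has an exponential moment, uniformly near $p_*$.

Any finite composition of flows can be approximated by compositions of cycle maps, by inserting short visits to other states. In particular (F1) applies at $p_*$. A cycle may also consist mostly of a long stay in state $1$. Hence (A2) gives, for each $\delta>0$ and all $p$ near $p_*$,
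\begin{equation}\label{eq:contr}
\mathbb P\big(|F(x)|\le\delta|x|\text{ for all }x\in X\big)\ge c_\delta>0 .
\end{equation}

The first lemma is a uniform version of Le Page's contraction argument \cite[Chapter~V]{BL}.

\begin{lem}\label{lem:corr}
For small $\gamma>0$ and $p$ near $p_*$, there are functions $\phi_p$ on projective space, uniformly $\gamma$-H\"older and continuous in $p$, such that $\Phi(v)=\log|v|+\phi_p([v])$ satisfies
\[
\E\,\Phi(Mv)=\Phi(v)+\Lambda(p).
\]
\end{lem}

\begin{proof}
For unit vectors $v,w$ let $Z=\|{\wedge^2}M_n\|/(|M_nv||M_nw|)$. This bounds the factor by which $M_n$ multiplies the sine of the angle between $v$ and $w$. By (F1), there is $n$ with $\E\log Z\le-2$ at $p_*$ for all $v,w$. So $\E\log Z\le-1$ near $p_*$, and the exponential moment gives $\E Z^\gamma\le1-\gamma/2$ for small $\gamma$.

Hence powers of the projective transition operator $\Pi$ contract the $\gamma$-H\"older seminorm at a uniform exponential rate. For $h(v)=\E\log(|Mv|/|v|)$, the functions $\Pi^jh$ converge at that rate to a constant $\Lambda_0$. Set $\phi_p=\sum_{j\ge0}(\Pi^jh-\Lambda_0)$. This gives the stated identity with $\Lambda_0$ in place of $\Lambda$. By the martingale law of large numbers, every vector almost surely grows at rate $\Lambda_0$. Thus $\Lambda_0=\Lambda$.
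\end{proof}

Define the nonlinear corrections
\[
q_0(x)=\E\,\Phi(F(x))-\Phi(x)-\Lambda,\qquad q(x,v)=\E\,\Phi(\rD F(x)v)-\Phi(v)-\Lambda .
\]
They are jointly continuous in $(p,x,[v])$ for $x\ne0$. We have $|\Phi(w)-\Phi(w')|\le C(|w-w'|/\min\{|w|,|w'|\})^\gamma$. Comparing $F$ with $M$, and taking $\gamma$ so small that $\E e^{2\gamma\Xi}$ is bounded, we get
\begin{equation}\label{eq:q}
|q_0(x)|+|q(x,v)|\le C|x|^\gamma .
\end{equation}

\begin{lem}\label{lem:small}
The following statements hold.
\begin{enumerate}
\item If $p$ is near $p_*$ and $\Lambda(p)\ge0$, every stationary law $\mu$ on $X\setminus\{0\}$ satisfies $\int|x|^{\gamma/2}d\mu\le C\Lambda(p)$.
\item At $p_*$, the chain on $X\setminus\{0\}$ is Harris recurrent. From every starting point, its empirical measures converge almost surely to $\delta_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=e^{\gamma\Phi/2}$, which is comparable to $|x|^{\gamma/2}$. By \eqref{eq:contr}, the increment of $\Phi(x_n)$ is at most $-1$ with probability bounded below. Use this in the inequality $e^s\ge1+s+c\mathbf 1_{\{s\le-\gamma/2\}}$, together with \eqref{eq:q}. We find $\delta,c>0$ such that
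\begin{equation}\label{eq:W}
PW-W\ge2cW\quad\text{and}\quad|q_0|\le cW\qquad\text{for }0<|x|\le\delta .
\end{equation}
Put $U=\Phi-W$ and $g=\min\{U,-N\}$, with $N$ so large that $U<-N$ implies $|x|\le\delta$. Where $U<-N$, we have $Pg-g\le PU-U\le\Lambda-cW$. Elsewhere $g$ is maximal, and \eqref{eq:contr} gives $Pg-g\le-c$. Thus $Pg-g\le\Lambda-c|x|^{\gamma/2}$ on $X\setminus\{0\}$. The increments of $g$ are bounded by $\Xi+C$, so integration against $\mu$ proves part~1.

At $p_*$, part~1 shows that $\delta_0$ is the only stationary law on $X$. Limit points of the empirical measures of a Feller chain are almost surely stationary, which gives the convergence.

By \eqref{eq:W}, the process $-(\Phi+W)(x_n)$, stopped when $|x_n|>\delta$, is a supermartingale bounded below. So it converges. Until it is stopped, it increases by at least $1$ with conditional probability bounded below at each step. It is therefore stopped almost surely, and the chain visits $X\cap\{|x|\ge\delta\}$ infinitely often. By (A3), the submersion in (F4) and compactness, $\sum_n2^{-n}P^n(x,\cdot)$ dominates a fixed nonzero measure for all $x$ in this set. This implies Harris recurrence~\cite{MT}.
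\end{proof}

\begin{lem}\label{lem:unique}
At $p_*$, the chain $(x_n,[v_n])$ with $x_n\ne0$ has, up to a constant factor, at most one invariant measure $\nu$ with $\int|x|^\gamma d\nu<\infty$.
\end{lem}

\begin{proof}
We first show that tangent directions merge. The process $\Phi(v_n)-\sum_{j<n}q(x_j,v_j)$ is a martingale whose increments are bounded in $L^2$. By \eqref{eq:q} and Lemma~\ref{lem:small}, $n^{-1}\log|v_n|\to0$ almost surely.

Choose $N$ with $\E\log\|{\wedge^2}M_N\|<0$. The function $x\mapsto\E\log\|{\wedge^2}\rD F^N(x)\|$ is continuous, so its averages along $(x_{jN})$ converge to its value at $0$. Subadditivity and the martingale law of large numbers show that $\|{\wedge^2}\rD F^n(x)\|$ decays exponentially. Hence, for any $x\ne0$ and any two tangent vectors $v,v'$ at $x$, the angle between $[v_n]$ and $[v_n']$ tends to $0$ almost surely.

Now let $\nu,\nu'$ be nonzero measures as in the statement. A Harris recurrent chain has a unique $\sigma$-finite invariant measure up to a factor~\cite{MT}. So we may assume that $\nu$ and $\nu'$ have the same $x$-marginal. Let $h$ be continuous with compact support away from $x=0$. Since $\sum|x_j|^\gamma=\infty$, Hopf's ratio ergodic theorem~\cite{Krengel} applies to the skew product with the measure $\mathbb P\otimes\nu$. It shows that
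\[
R=\lim_{n\to\infty}\frac{\sum_{j<n}h(x_j,[v_j])}{\sum_{j<n}|x_j|^\gamma}
\]
exists almost everywhere, and that $\int h\,d\nu=\int\E[R]\,|x|^\gamma d\nu$. The same holds for $\nu'$. Because directions merge, $R$ does not depend on the initial direction. Hence $\int h\,d\nu=\int h\,d\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Existence follows from Lemma~\ref{lem:corr} and (F3). Let $\hat\mu_p$ be a lift that realizes $\chi$ in (F2). Stationarity gives
\[
\chi=\Lambda+\int q\,d\hat\mu_p,\qquad 0=\Lambda+\int q_0\,d\hat\mu_p .
\]
By Lemma~\ref{lem:small}, the measures $\nu_p=\hat\mu_p/\Lambda$ satisfy $\int|x|^{\gamma/2}d\nu_p\le C$. Along a subsequence they converge vaguely on $\{x\ne0\}$ to a measure $\nu$. The moment bound lets us pass to the limit in integrals of jointly continuous functions that are $O(|x|^\gamma)$.

This applies to $q$ and $q_0$. It also applies to $Ph$ when $h$ is continuous with compact support away from $x=0$, because $|Ph|\le C\,\mathbb P(e^\Xi|x|\ge c)\le C|x|^\gamma$. Thus $\nu$ is invariant at $p_*$ and $\int q_0\,d\nu=-1$. By Lemma~\ref{lem:unique}, these properties determine $\nu$. Therefore $\chi/\Lambda$ converges to
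\begin{equation}\label{eq:kappa}
\kappa=1+\int q\,d\nu,\qquad\text{where }\int q_0\,d\nu=-1 .
\end{equation}
Finally, $\chi+\chi_2\le N^{-1}\int\E\log\|{\wedge^2}\rD F^N(x)\|\,d\hat\mu_p$ for every $N$. The $x$-marginal of $\hat\mu_p$ tends to $\delta_0$, and $\chi\to0$. Letting $p\to p_*$ and then $N\to\infty$ proves part~2.
\end{proof}

\section{Supercritical Hopf Bifurcation}\label{sec:hopf}

Let $d\ge2$, assume \eqref{eq:generic}, and let $X$ be a sufficiently small positive invariant neighborhood of $0$. The parameter leaves $p_\pm$ at rate $\lambda_\pm$. Put $\lambda=\lambda_-+\lambda_+$, and let
\[
\bar p=\frac{\lambda_-p_++\lambda_+p_-}{\lambda},\qquad \eps=\frac{\sqrt{\lambda_-\lambda_+}}{\lambda}\,(p_+-p_-)
\]
be its stationary mean and standard deviation. Define
\[
\sigma^2=\frac{|\tilde a|^2\lambda}{\lambda^2+4\omega^2},\qquad D=\sigma^2+\frac{2(\re a)^2}{\lambda},\qquad \ell=\frac{\Lambda}{\eps^2}.
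\]
The proof will show that $\Lambda=\bar p\re a+O(\eps^2)$, so both signs of $\Lambda$ occur. For $\beta\ge0$ let
\begin{equation}\label{eq:Psi}
\Psi(\beta)=\frac{\int_0^\infty(\tau-\beta)\,\tau^{-1/2}e^{\beta^2\tau/2-\tau^3/6}\,d\tau}{2\int_0^\infty\tau^{-1/2}e^{\beta^2\tau/2-\tau^3/6}\,d\tau},
\qquad\text{so that}\quad
\Psi(0)=\Big(\frac34\Big)^{1/3}\frac{\sqrt\pi}{\Gamma(1/6)} .
\end{equation}
This is the Lyapunov exponent of a linear damped oscillator with white noise, computed in~\cite{IL} and used in~\cite{ELR}. By Lemma~\ref{lem:H} below, $\Psi$ is positive up to a unique zero $\beta_0$ and negative afterwards. Numerically, $\beta_0^3\approx0.28$.

\begin{thm}\label{thm:hopf}
For every $R\ge1$ there are constants $b_0,c_0,C_0,C_1>0$ with the following property. Let $f$ satisfy \eqref{eq:generic}, and let $(\lambda_-,\lambda_+)$ range over a compact subset of $(0,\infty)^2$ on which $D\le R\sigma^2$. There is $\eps_0>0$ such that, whenever $p_-<0<p_+$, $\eps<\eps_0$ and $\Lambda>0$, a nontrivial IPM exists, and every ergodic one has these properties.
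\begin{enumerate}
\item If $\ell\ge C_0\sigma^2(1+b^2)$, then $\chi\le-\frac12\sigma^2(1+b^2)\eps^2$.
\item If $\ell\le C_0\sigma^2(1+b^2)$ and $|b|\le b_0$, then $\chi\le-c_0\Lambda$.
\item If $\ell\le C_0\sigma^2(1+b^2)$ and $|b|\ge1$, then
\begin{equation}\label{eq:main}
\frac{\chi}{\Lambda}=\big(\Psi(\beta)+e\big)\Big(\frac{16\sigma^2b^2}{D}\Big)^{1/3}\frac{\Gamma(\ell/D+2/3)}{\Gamma(\ell/D+1)},
\qquad\beta=\Big(\frac{\ell}{2\sigma^2b^2}\Big)^{1/3},
\end{equation}
with $|e|\le C_1|b|^{-1/6}$.
\end{enumerate}
In particular, let $\Lambda_*=2\beta_0^3\sigma^2b^2\eps^2$ and $\delta\in(0,1)$. If $|b|$ exceeds a constant depending only on $R$ and $\delta$, then
\[
\chi>0\ \text{ for }\ 0<\Lambda\le(1-\delta)\Lambda_*,\qquad\chi<0\ \text{ for }\ \Lambda\ge(1+\delta)\Lambda_* .
\]
\end{thm}

\begin{cor}\label{cor:plane}
Let $d=2$ and let $\eps$ be small. Then Theorem~\ref{thm:kappa} applies at every boundary point of $\{\Lambda>0\}$. There $\kappa\le-c_0$ if $|b|\le b_0$, while
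\[
\kappa=\big(\Psi(0)+O(|b|^{-1/6})\big)\,\Gamma(2/3)\,(16\sigma^2b^2/D)^{1/3}
\]
for large $|b|$. For $\Lambda>0$ the nontrivial IPM is unique. Its sample measures have finite support when $\chi<0$ and form a random strange attractor when $\chi>0$.
\end{cor}

The proof has two parts. We first derive balance relations whose errors are small relative to $\Lambda$. We then insert three test functions into them.

\subsection{Balance Relations}

Write the switched parameter as $\bar p+\eps k$. The two-state process $k$ has mean $0$ and variance $1$, and its generator $\mathcal Q$ satisfies $\mathcal Qk=-\lambda k$. Note that $p_\pm=O(\eps)$.

Remove the nonresonant terms of $f(\cdot,\bar p)$ up to order five. In the resulting coordinates $x=(z,s)\in\C\times\R^{d-2}$, which depend smoothly on $\bar p$, this field reads
\begin{equation}\label{eq:nf}
\begin{aligned}
z'&=z(i\bar\omega+g_0)+O(|x|^6),\qquad g_0=\alpha+\bar c_1|z|^2+\bar c_2|z|^4,\\
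s'&=A_ss+O(|x||s|+|x|^6).
\end{aligned}
\end{equation}
Here $\alpha=\bar p\re a+O(\eps^2)$ is real, and $\langle s,A_ss\rangle\le-c|s|^2$. The coefficients $\bar\omega,\bar c_1$, and those of $\partial_pf$, differ by $O(\eps)$ from their values at $\bar p=0$. The errors below absorb these differences. By a rotation we take $\tilde a>0$.

For a tangent vector $v=(v_c,v_s)$, introduce
\[
z=\eps e^{\rho+i\theta},\qquad y=e^{2\rho},\qquad \zeta=\xi+i\eta=v_c/z,\qquad\psi=\arg\zeta\bmod\pi .
\]
The averaged dynamics will be described by the operator
\begin{equation}\label{eq:A}
\cA G=(\ell-y)G_\rho+\tfrac D2G_{\rho\rho}-2\sigma^2\eta G_{\rho\eta}+2\sigma^2\eta^2(G_{\xi\xi}+G_{\eta\eta})-2y\xi G_\xi+2by\xi G_\eta .
\end{equation}
Put
\[
Q=\cA\log|\zeta|=y(b\sin2\psi-2\cos^2\psi).
\]
From now on, $\E$ is the expectation under a stationary lift realizing $\chi$, and $L$ is the generator of the lifted PDMP.

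\begin{prop}\label{prop:bal}
Let $G=\iota\log|\zeta|+u(\rho,\psi)$ with $\iota\in\{0,1\}$. Let $w$ be a positive linear combination of nonnegative powers of $y$ that bounds $\iota$ and the derivatives of $u$ up to order four. Then $y\le C/\eps$ almost surely, and
\begin{gather}
\iota\chi/\eps^2=\E\cA G+O\Big(\sqrt\eps\,\E w+\eps\,\E\big[y(|G_\rho|+|\xi||\nabla_\zeta G|)\big]\Big),\label{eq:B1}\\
\ell=\E y+O\big(\eps\,\E(y+y^{1/2})\big),\qquad \chi/\eps^2=\E Q+O\big(\eps\,\E(y+y^{1/2})\big).\label{eq:B2}
\end{gather}
\end{prop}

Relation \eqref{eq:B1} is obtained by the perturbed test function method~\cite{PSV}. For $\iota=1$ its error is not small compared with $\ell$ near the threshold. This is why we need \eqref{eq:B2}, which uses an exact corrector.

\begin{proof}
\emph{Step 1: localization.} In $X$, the cone $\{|s|\le|z|\}$ is positive invariant, and $|s|$ decays at a fixed exponential rate outside it. So a nontrivial IPM is carried by the cone. There
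\[
(\log|z|)'\le C\eps-\tfrac12|z|^2,\qquad(|s|/|z|)'\le-c|s|/|z|+C(\eps+|z|^5).
\]
Similarly, tangent vectors decay at a fixed rate while outside the invariant cone $\{|v_s|\le|v_c|\}$, and they have growth rate $O(\eps)$ inside it. A lift realizing $\chi$ is therefore carried by this cone. These inequalities and their linearized version give, almost surely,
\begin{equation}\label{eq:loc}
|z|^2\le C\eps,\qquad|s|\le C\eps|z|,\qquad|v_s|\le C\eps|v_c| .
\end{equation}
Let $B$ and $B'$ be the center-to-stable and stable-to-center blocks of $A'(\bar p)$. On the set \eqref{eq:loc},
\begin{equation}\label{eq:exp}
z'/z=i\bar\omega+g_0+\eps k(a+\tilde ae^{-2i\theta})+\eps^2g_2+\eps kg_3+\eps kB's/z+O(\eps^{5/2}).
\end{equation}
Here $g_2(\theta,k)z$ is a real-linear field. The term $g_3(\rho,\theta)$ comes from the nonlinear part of $\partial_pf$ at $s=0$, and it is $O(|z|)$ together with its derivatives. The equation for $v_c$ is obtained by linearizing the displayed terms, again with relative error $O(\eps^{5/2})$.

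\emph{Step 2: an averaging rule.} Let $L_0=\bar\omega\partial_\theta+\mathcal Q$, and let $\langle\cdot\rangle$ denote the average over $(\theta,k)$. The operator $L_0$ has a bounded inverse on functions with average zero, and this inverse commutes with derivatives. On functions of $(\rho,\theta,\psi,k)$, the difference $L-L_0$ is a first-order operator with coefficients $O(\eps)$. Apply $\E L=0$ to $L_0^{-1}(H-\langle H\rangle)$. If $H$ and its first derivatives are bounded by $w$, we obtain
\begin{equation}\label{eq:avg}
\E H=\E\langle H\rangle+O(\eps\,\E w).
\end{equation}

\emph{Step 3: the exact corrector.} Consider the linearization at the origin, in the variables $\theta$ and $\varsigma=s/|z|$. Its angular generator is
\[
\bar\omega\partial_\theta+(A_s\varsigma)\cdot\nabla_\varsigma+\mathcal Q
\]
plus a vector field whose coefficients are $O(\eps)$ polynomials in $e^{\pm i\theta}$ and $\varsigma$. The radial growth rate $h$ is also such a polynomial.

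Choose complex coordinates $\varsigma$ in which the limit of $A_s$ at $\bar p=0$ is a Jordan matrix with small off-diagonal entries. Let $\mu$ be the vector of its eigenvalues. For series $\phi=\sum\phi_{n,m}(k)e^{in\theta}\varsigma^m$, use the norms $\sum|\phi_{n,m}|$ and $\sum(1+|n|+|m|)|\phi_{n,m}|$. Since $\re\mu_j<0$, we have $|in\omega+m\cdot\mu|\ge c(|n|+|m|)$. Thus the diagonal part of the generator is an isomorphism from the second norm to the first, modulo constants. The remaining terms are small as operators between these norms. A Neumann series gives a real function $\phi$, of size $O(\eps)$ in $C^1$ near $\varsigma=0$, and a constant $\Lambda_0$ such that
\[
L_{\rm lin}(\log|z|+\phi)=\Lambda_0
\]
exactly. All linearized solutions in the cone therefore grow at rate $\Lambda_0$. So $\Lambda_0=\Lambda$, and (F3) gives a nontrivial IPM when $\Lambda>0$.

Apply the full generator to the same function. By \eqref{eq:loc}, the nonlinear part of $z'/z$ is
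\[
(-1+ib)|z|^2+\eps kg_3+O(\eps|z|^2+\eps^2|z|),
\]
and the nonlinear part of $\varsigma'$ is $O(\eps|z|)$. Hence
\[
L(\log|z|+\phi)=\Lambda-|z|^2+\eps k\re g_3+O(\eps|z|^2+\eps^2|z|).
\]
The left side has mean zero. By \eqref{eq:avg} with $w=|z|$, the term containing $k$ has mean $O(\eps^2\E|z|)$. This proves the first relation in \eqref{eq:B2}.

Repeat the computation for $\log|v_c|+\phi(\arg v_c,v_s/|v_c|,k)$, whose image under $L$ has mean $\chi$. The cubic term now contributes $\re[(-1+ib)(2+e^{-2i\psi})]|z|^2=\eps^2(Q-y)$, and the other terms obey the same bounds. Subtracting the first relation gives the second.

\emph{Step 4: second-order averaging.} A planar field $z'=g(\rho,\theta)z$ lifts to the field $\hat g$ given by $\rho'+i\theta'=g$ and $\zeta'=\xi g_\rho+\eta g_\theta$. Let $V,V_1,V_2$ be the lifts for $g=a+\tilde ae^{-2i\theta}$, $e^{-2i\theta}$ and $ie^{-2i\theta}$, respectively. Put $G_1=-L_0^{-1}(kVG)$, which is $k$ times a function of $(\rho,\theta,\psi)$. By \eqref{eq:exp},
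\begin{equation}\label{eq:second}
L(G+\eps G_1)=\hat g_0G+\eps^2(kVG_1+\hat g_2G+J)+\eps(\hat g_0G_1+k\hat g_3G)+O(\eps^{5/2}w).
\end{equation}
Here $J=k\,dG(B'S,B'S')$ with $S=s/\eps$ and $S'=v_s/\eps$, and $dG$ is the differential of $G$ as a function of $(z,v_c)$. The left side has mean $\iota\chi$. The term $\eps(\hat g_0G_1+k\hat g_3G)$ is $O(\eps^{3/2}w)$ and has average zero in $k$. By \eqref{eq:avg}, its mean is $O(\eps^{5/2}\E w)$.

Write $V_1=V_++V_-$, where $V_\pm$ contains the factor $e^{\pm2i\theta}$. Then $V_2=-i(V_+-V_-)$, and
\[
\langle kVG_1\rangle=\frac{(\re a)^2}{\lambda}G_{\rho\rho}+\tilde a^2\Big(\frac{V_-V_+G}{\lambda-2i\bar\omega}+\frac{V_+V_-G}{\lambda+2i\bar\omega}\Big).
\]
The commutator of the linear fields $\bar z$ and $i\bar z$ is a rotation. So $[V_-,V_+]G=0$, and the last term is $\frac12\sigma^2(V_1^2+V_2^2)G$, up to $O(\eps w)$. Explicitly,
\begin{align*}
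V_1&=\cos2\theta\,(\partial_\rho-2\eta\partial_\eta)-\sin2\theta\,(\partial_\theta+2\eta\partial_\xi),\\
V_2&=\sin2\theta\,(\partial_\rho-2\eta\partial_\eta)+\cos2\theta\,(\partial_\theta+2\eta\partial_\xi).
\end{align*}
It follows that
\begin{equation}\label{eq:V12}
\tfrac12(V_1^2+V_2^2)G=G_\rho+\tfrac12G_{\rho\rho}-2\eta G_{\rho\eta}+2\eta^2(G_{\xi\xi}+G_{\eta\eta}).
\end{equation}
The average of a real-linear field over rotations is complex-linear. Hence $\langle\hat g_2G\rangle$ is a constant multiple of $G_\rho$.

It remains to treat $J$, which is absent if $d=2$. By \eqref{eq:loc}, the time derivatives of $S$ and $S'$ are
\[
A_sS+kBz+O(\sqrt\eps|z|)\quad\text{and}\quad A_sS'+kBv_c+O(\sqrt\eps|v_c|).
\]
The matrix $K=\int_0^\infty e^{-(\lambda+i\bar\omega)t}B'e^{tA_s}dt$ satisfies $KA_s-(\lambda+i\bar\omega)K=-B'$. Since $G$ is invariant under simultaneous rotation of $z$ and $v_c$,
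\[
L\big[k\,dG(KS,KS')\big]=-J+k^2dG(KBz,KBv_c)+O(\sqrt\eps\,w).
\]
The middle term is the lift of a real-linear field applied to $G$. By \eqref{eq:avg}, $\E J$ is therefore a constant multiple of $\E G_\rho$, up to $O(\sqrt\eps\,\E w)$.

Take means in \eqref{eq:second} and divide by $\eps^2$. We obtain $\E\cA G$, except that the constant coefficient of $G_\rho$ is some number $\ell'=\alpha/\eps^2+O(1)$. The $O(\eps|z|^2)$ corrections in $g_0$ produce the last error in \eqref{eq:B1}. The same calculation for the linearized system and $G=\rho$ gives $\ell'=\ell+O(\sqrt\eps)$. This proves \eqref{eq:B1}.
\end{proof}

Let $\mathcal U$ be the class of functions $u(\rho,\psi)$ that are bounded, with their derivatives up to order four, by $C(y^{1/2}+y^N)$ for some $C,N$.

\begin{lem}\label{lem:mom}
Fix $K>0$. As $\eps\to0$, uniformly for $0<\ell\le K$,
\begin{gather}
\E\cA u=o(\ell),\qquad\chi/\eps^2=\E\cA(\log|\zeta|+u)+o(\ell)\qquad(u\in\mathcal U),\label{eq:U}\\
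\E y^j=\ell\Big(D^{j-1}\frac{\Gamma(\ell/D+j)}{\Gamma(\ell/D+1)}+o(1)\Big)\qquad(j\ge\tfrac12).\label{eq:mom}
\end{gather}
The errors in \eqref{eq:U} depend on $u$ only through $C$ and $N$.
\end{lem}

\begin{proof}
We have $\cA y^j=2j(\ell+jD-y)y^j$. So \eqref{eq:B1} gives, for $j>0$ and without any bound on $\ell$,
\begin{equation}\label{eq:rec}
(1+O(\eps))\,\E y^{j+1}=(\ell+jD+O(\sqrt\eps))\,\E y^j .
\end{equation}
For $\ell\le K$, iteration and interpolation give $\E y^j\le C_j\E y$ for $j\ge1$. The case $j=\frac12$ of \eqref{eq:rec} gives $\E y^{1/2}\le C\E y^{3/2}\le C\E y$. Now \eqref{eq:B2} yields $\E y=\ell(1+o(1))$. Thus all moments of order at least $\frac12$ are $O(\ell)$. Then \eqref{eq:U} follows from \eqref{eq:B1} with $\iota=0$ and from \eqref{eq:B2}.

By the recursion, the law of $y$ weighted by $y/\ell$ has asymptotically the integer moments of the Gamma law with shape $1+\ell/D$ and scale $D$. That law is determined by its moments. Together with the moment bounds, this proves \eqref{eq:mom} for $j>\frac12$. The recursion gives the case $j=\frac12$.
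\end{proof}

\subsection{The Sign of the Exponent}

The following lemma supplies the test function for strong shear.

\begin{lem}\label{lem:H}
For $\beta\ge0$ there is a solution $H$ of
\begin{equation}\label{eq:H}
\tfrac12H''-(t^2+\beta t)H'+t=\Psi(\beta)
\end{equation}
such that $\hat G(\xi,\eta)=\log|\eta|+H(\xi/\eta)$ extends smoothly to $\R^2\setminus\{0\}$, jointly with $\beta$. Moreover, $\Psi$ has exactly one zero $\beta_0$. It is positive on $[0,\beta_0)$ and negative on $(\beta_0,\infty)$.
\end{lem}

\begin{proof}
Set $H(0)=0$ and
\[
H'(t)=2\int_0^\infty(t+\tau-\Psi)\exp\Big(-2\tau\big(t+\tfrac{\tau+\beta}2\big)^2+\tfrac{\beta^2\tau}2-\tfrac{\tau^3}6\Big)\,d\tau .
\]
The exponent equals $-2\int_t^{t+\tau}(s^2+\beta s)\,ds$, so \eqref{eq:H} holds. After the substitution $\tau=\tau'/t^2$, the exponent is at most $-c\tau'$ for large $|t|$. It follows that $H'$ is a smooth function of $1/t$ near $0$, with $H'=1/t+O(t^{-2})$. So $H-\log|t|$ is smooth across $t=\infty$, provided that $H(T)-H(-T)\to0$ as $T\to\infty$.

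To check this, integrate in $t$ first and write $t+\tau=(t+\frac{\tau+\beta}2)+\frac{\tau-\beta}2$. The first summand can be integrated explicitly and contributes $O(1/T)$. The rest tends to
\[
\sqrt{2\pi}\int_0^\infty\Big(\frac{\tau-\beta}2-\Psi\Big)\tau^{-1/2}e^{\beta^2\tau/2-\tau^3/6}\,d\tau,
\]
which vanishes by \eqref{eq:Psi}.

For $\beta>0$, scaling $\tau$ shows that $\Psi(\beta)$ has the sign of
\[
\int_0^\infty(\tau-1)\tau^{-1/2}e^{\beta^3(\tau/2-\tau^3/6)}\,d\tau=\int_{-\infty}^{1/3}e^{\beta^3s}m(s)\,ds .
\]
Here $m(s)$ is the sum of $2\operatorname{sgn}(\tau-1)/(\sqrt\tau(1+\tau))$ over the positive solutions of $\tau/2-\tau^3/6=s$. For $s<0$ there is one solution, and $m>0$. For $0<s<\frac13$ there are two, on opposite sides of $1$, and $m<0$. The integral is therefore strictly decreasing in $\beta$ and tends to $-\infty$. Since $\Psi(0)>0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
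Existence was shown in Step~3 above. Divide $y$, $\ell$, $D$, $\cA$ and $\chi/\eps^2$ by $\sigma^2$. We may then assume that $\sigma=1$ and $1\le D\le R$. Replacing $\eta$ by $-\eta$, we may assume that $b\ge0$. In this proof, constants $c,C$ depend only on $R$. The terms $o(\cdot)$ refer to $\eps\to0$ for the given family.

\emph{Part 1.} Put $\Theta=1+b^2$ and
\[
N^2=(\eta+b\xi)^2+\tfrac12\Theta\xi^2,\qquad G=\log N,\qquad\varrho=\sqrt\Theta\,\xi/N\in[-\sqrt2,\sqrt2].
\]
The last two terms of \eqref{eq:A} annihilate $\eta+b\xi$ and contribute $-y\varrho^2$ to $\cA G$. Also
\[
G_{\xi\xi}+G_{\eta\eta}=\frac{3\Theta}{2N^2}-\frac{2|\nabla_\zeta N|^2}{N^2},\qquad|\nabla_\zeta N|^2=\Theta(1+O(|\varrho|)),\qquad\frac{\eta^2}{N^2}=1+O(|\varrho|).
\]
Hence $\cA G\le-\Theta-y\varrho^2+C\Theta|\varrho|$. The last error in \eqref{eq:B1} is $O(\eps y|\varrho|)$. This is at most $\frac12y\varrho^2+o(1)$, because $y=O(1/\eps)$.

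For $\ell\ge1$, relations \eqref{eq:B2} and \eqref{eq:rec} give $\E(y/\ell-1)^2=D/\ell+o(1)$. Splitting according to whether $y\ge\ell/2$, we obtain
\[
\chi/\eps^2\le-\Theta+\E\big[C\Theta|\varrho|-\tfrac12y\varrho^2\big]+o(1)\le-\Theta+C\Theta^2/\ell+o(1).
\]
This is at most $-\Theta/2$ if $\ell\ge C_0\Theta$ with $C_0$ large.

\emph{Part 2.} Let $b\le1$ and $\ell\le2C_0$. For $u=y\cos^2\psi\in\mathcal U$,
\begin{align*}
\cA u&=2(\ell+D-y)u+2y\sin^22\psi-4y\sin^2\psi\cos2\psi-y^2\sin2\psi\,(2b\cos^2\psi+\sin2\psi)\\
&\ge4y-(12y+8y^2)\cos^2\psi .
\end{align*}
Lemma~\ref{lem:mom} and the Cauchy--Schwarz inequality give $(4-o(1))\ell\le C(\ell\,\E u)^{1/2}$. Thus $\E u\ge c\ell$. Consequently
\[
\chi/\eps^2=\E Q+o(\ell)\le2b(\ell\,\E u)^{1/2}-2\E u+o(\ell)\le-c_0\ell
\]
if $b\le b_0$ with $b_0$ small.

\emph{Part 3.} Let $b\ge1$ and $\ell\le C_0(1+b^2)$. Then $\beta=(\ell/2b^2)^{1/3}\le C_0^{1/3}$. Take $H$ and $\hat G$ from Lemma~\ref{lem:H} for this $\beta$. We use a rescaling of the tangent vector in the spirit of~\cite{PW,BG}, cut off near the origin. Let
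\[
r=(by/2)^{1/3},\qquad G=\vartheta(r)\,\hat G(r\xi,\eta)+(1-\vartheta(r))\log|\zeta|,
\]
where $\vartheta$ is smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Then $G-\log|\zeta|\in\mathcal U$.

Suppose that $r\ge2$, and put $t=r\xi/\eta$. Here $\partial_\rho G=\frac23\xi\partial_\xi G$, and any nonempty product of the operators $\xi\partial_\xi$ and $\eta\partial_\eta$ maps $G$ to a bounded function. Since $2by/r=4r^2$,
\[
\cA G=4r^2\big(\tfrac12H''-t^2H'+t\big)-2y\,tH'+O(1+|\ell-y|).
\]
By \eqref{eq:H}, the main terms equal $4r^2\Psi(\beta)+(4r^2\beta-2y)\,tH'$. The function $tH'$ is bounded, and
\[
|4r^2\beta-2y|=2y^{2/3}|\ell^{1/3}-y^{1/3}|\le2|\ell-y|.
\]
For $1\le r\le2$ we have $by\le16$, so $\cA G=O(1+|\ell-y|)$. For $r\le1$ we have $\cA G=Q=O(r^3)$. As $4r^2=(4by)^{2/3}$, the three cases give
\[
\big|\cA G-\Psi(\beta)(4by)^{2/3}\big|\le C(1+|\ell-y|)\min\{1,(by)^{1/2}\}.
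\]
By \eqref{eq:mom}, the right side has mean at most $Cb^{1/2}\ell$ if $\ell\le1$, and at most $C\ell^{1/2}$ if $\ell\ge1$. Also $\E y^{2/3}\ge c\min\{\ell,\ell^{2/3}\}$. So \eqref{eq:U} yields
\[
\chi/\eps^2=\big(\Psi(\beta)+O(b^{-1/6})\big)(4b)^{2/3}\,\E y^{2/3}+o(\ell).
\]
Insert \eqref{eq:mom} with $j=\frac23$ and restore $\sigma$. This gives \eqref{eq:main}. The final assertion follows from parts~1 and~3 and Lemma~\ref{lem:H}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Since $\tilde a\neq0$, the matrices $A(p_\pm)$ do not commute for small $p_\pm$. Their flows, normalized to determinant one, are two different conjugates of the rotation group. These generate $\mathrm{SL}_2(\R)$, which gives (A1). Condition (A2) is part of the Hopf bifurcation theorem.

The limit cycle of $f(\cdot,p_+)$ attracts $X\setminus\{0\}$. Its points, and their forward orbits under $f(\cdot,p_-)$, are therefore accessible from $X\setminus\{0\}$. These orbits spiral into $0$ through all directions. The quadratic form $\det(A(p_-)x,A(p_+)x)$ is not identically zero, so the two fields are transversal at some accessible point. This is (A3). The statements now follow from Theorems~\ref{thm:kappa} and~\ref{thm:hopf}, (F4) and (F5).
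\end{proof}

\section{Applications}\label{sec:app}

\subsection{Switched Damping}

Consider the Duffing--van der Pol oscillator
\[
x''=-x+px'-\sA x^3-\sB x^2x',\qquad\sA,\sB>0,
\]
and switch the damping $p$ across $0$. In the coordinate $z=x-ix'$ we have $\omega=1$, $a=|\tilde a|=\frac12$ and $c_1=(-\sB+3i\sA)/8$. Hence
\[
b=\frac{3\sA}{\sB},\qquad\sigma^2=\frac{\lambda}{4(\lambda^2+4)},\qquad D=\sigma^2+\frac1{2\lambda}.
\]
Fix the rates. If $\sA/\sB$ is small, small switching produces a stable random oscillation whenever $\Lambda>0$. If $\sA/\sB$ is large, the state of rest gives way directly to a random strange attractor. A stable oscillation appears only once $\Lambda$ exceeds approximately $18\beta_0^3\sigma^2\eps^2\sA^2/\sB^2$. The two regimes have the same topological normal form.

\subsection{Parametric White Noise}

The model studied in~\cite{ASS,KO,Bax04} is, in the small-noise scaling of~\cite{Bax04},
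\begin{equation}\label{eq:dvdp}
x''=-x+\eps^2mx'-\sA x^3-\sB x^2x'+\eps x\dot W,\qquad\sA,\sB>0 .
\end{equation}
When $\Lambda>0$, it has a stationary law on $\R^2\setminus\{0\}$ \cite{Bax94,Bax04}.

\begin{thm}\label{thm:dvdp}
Fix $\sA,\sB,K>0$, and put $b=3\sA/\sB$ and $\sigma^2=D=\frac18$. Then $\ell=\Lambda/\eps^2=\frac m2+\frac18+O(\eps^2)$ for $|m|\le K$. There is $\eps_0>0$ such that all conclusions of Theorem~\ref{thm:hopf} on $\chi$, with $R=1$, hold for \eqref{eq:dvdp} whenever $\eps<\eps_0$, $|m|\le K$ and $\Lambda>0$.
\end{thm}

Thus, for large $\sA/\sB$ and small noise, the stationary law has a positive Lyapunov exponent from the moment it is born.

\begin{proof}
Put $(x,x')=\eps(x_1,x_2)$ and $z=\sqrt{\sB/8}\,(x-ix')$, and use the variables of Section~\ref{sec:hopf}. We re-derive the balance relations. The test functions are then the same as before.

\emph{Moments.} Fix an integer $N\ge9$ and let $J=4N$. Define
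\[
\upsilon=x_2+\eps^2\big(\tfrac13\sB x_1^3-(m+J)x_1\big),\qquad a_1=1+\eps^4J(m+J),\qquad a_3=\sA-\tfrac13\eps^2J\sB .
\]
Then
\begin{align*}
dx_1&=\big(\upsilon+\eps^2(m+J)x_1-\tfrac13\eps^2\sB x_1^3\big)\,dt,\\
d\upsilon&=-\big(\eps^2J\upsilon+a_1x_1+\eps^2a_3x_1^3\big)\,dt+\eps x_1\,dW .
\end{align*}
For small $\eps$ the function $\mathcal H=\frac12\upsilon^2+\frac12a_1x_1^2+\frac14\eps^2a_3x_1^4$ is positive definite, and
\[
L\mathcal H+2\eps^2J\mathcal H\le\eps^2(a_1x_1^2+\eps^2a_3x_1^4)\big(m+2J-\tfrac13\sB x_1^2\big)+\tfrac12\eps^2x_1^2\le C\eps^2 .
\]
Since $x_1^2\upsilon^2\le8\mathcal H^2$, It\^o's formula gives $L\mathcal H^n\le\eps^2(-\mathcal H^n+C\mathcal H^{n-1})$ for $1\le n\le N$. So these stationary moments are finite, and $\E\mathcal H^n\le C\E\mathcal H$. Moreover, $y\le C(\mathcal H+\mathcal H^3)$ and $\mathcal H\le Cy+C\eps^2y^3$. Hence $\E\mathcal H\le C\E y+C\eps^2\E\mathcal H$. As $N$ is arbitrary, for each $j\ge1$ and small $\eps$,
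\begin{equation}\label{eq:dmom}
\E y^j\le C_j\E y\le C_j' .
\end{equation}

\emph{Averaging.} The lifted generator is $L=\partial_\theta+\eps^2L_1$. Here $L_1$ is the sum of the lifted damping, the lifted cubic field, and $\frac12V^2$, where $V$ lifts $-\frac i2(z+\bar z)$. The cubic field averages over rotations to a multiple of $(-1+ib)|z|^2z$. Also $\langle\frac12V^2G\rangle=\frac1{16}(V_1^2+V_2^2)G$. By \eqref{eq:V12}, $\langle L_1G\rangle$ equals $\cA G$ with $\ell$ replaced by $\frac m2+\frac18$.

Integrating $H-\langle H\rangle$ in $\theta$ gives the analogue of \eqref{eq:avg}, namely $\E H=\E\langle H\rangle+O(\eps^2\E[(1+y)w])$, if $w$ bounds $H$ and its derivatives up to order two. For the linearized equation and $H=L_1\rho$, this gives the formula for $\ell$. For $H=L_1G$ it gives
\begin{equation}\label{eq:dB1}
\iota\chi/\eps^2=\E\cA G+O\big(\eps^2\E[(1+y^2)w]\big).
\end{equation}
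Taking $G=y^{1/2}$ and using \eqref{eq:dmom}, we get $\E y^{1/2}\le C\E y$.

\emph{The exact corrector.} The angular generator of the linearized equation is
\[
\mathcal L=(1+O(\eps^2))\partial_\theta+\tfrac12\eps^2\cos^4\theta\,\partial_\theta^2 .
\]
It is hypoelliptic and irreducible on the circle. So $\mathcal L\phi=\Lambda-h$ has a smooth solution, where $h=O(\eps^2)$ is the radial growth rate. At an extremum of $\phi'$ we have $\phi''=0$, and therefore $\phi'=O(\eps^2)$ everywhere.

The nonlinearity enters only through the drift. Thus $L(\rho+\phi(\theta))$ and $L(\log|v|+\phi(\arg v))$ both have the form $\Lambda+\eps^2H+O(\eps^4y)$, where $H$ and its derivatives are $O(y)$. The averages $\langle H\rangle$ are $-y$ and $Q-y$, respectively. With \eqref{eq:dmom}, this gives
\[
\E y=\ell(1+O(\eps^2)),\qquad\chi/\eps^2=\E Q+O(\eps^2\ell).
\]
These relations and \eqref{eq:dB1} imply \eqref{eq:U} and the moment recursion, and hence \eqref{eq:mom}. For the function $G$ used in part~1, \eqref{eq:dB1} has error $o(1)$. The proof of Theorem~\ref{thm:hopf} now applies without change.
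\end{proof}

\end{document}
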